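\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{{\mathbb A}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sG}{{\mathcal G}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\pia}{\pi_0^{\A^1}}
\newcommand{\ad}{{\rm ad}}
\newcommand{\nr}{{\rm nr}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Lie}{Lie}
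\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\SO}{SO}

\begin{document}

\title{$\A^1$-connected components of anisotropic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the $\A^1$-connected components of every semisimple, simply connected group over a henselian discretely valued field of residue characteristic $0$. They are the $R$-equivalence classes of the reductive quotient of any parahoric model. It follows that all simply connected groups over the function field of a complex threefold satisfy weak approximation. We also prove that the sheaf of $\A^1$-connected components of a reductive group is abelian whenever the group splits over a quadratic extension. This includes anisotropic groups of type $E_8$.
\end{abstract}

\maketitle

\section{Introduction}

All fields in this paper, residue fields included, have characteristic $0$. To a reductive group $G$ over a field $k$, the homotopy theory of Morel and Voevodsky attaches a sheaf of groups $\pia(G)$, the sheaf of $\A^1$-connected components. Balwe and Sawant \cite{BS15,BS17} showed that naive $\A^1$-homotopies do not compute it when $G$ has an anisotropic simple factor. They also showed that if $G$ is semisimple and simply connected, then its sections over a field $F$ form the group $G(F)/R$ of $R$-equivalence classes. This leaves two problems: to compute $G(F)/R$, and to decide whether it is abelian. The second is an old question about $R$-equivalence, and its version for sheaves closes \cite{BS17}.

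Henselian fields are the classical source of nontrivial examples. Let $K$ be a henselian discretely valued field with valuation ring $\sO$ and residue field $k$. If $G$ extends to a reductive group scheme $\sG$ over $\sO$, then $G(K)/R\simeq\sG(k)/R$; see \cite{Gi04}, \cite{GS} and \cite[Theorem 2.4]{Ce}. New classes can therefore appear only when $G$ is ramified. In type $A$ the ramified case is covered by Platonov's congruence theorem and the computations that followed it \cite{Pl,Ya,Er}, which rely on the structure of valued division algebras. Our first result treats all types at once.

\begin{introthm}[Theorem \ref{reduction}]\label{intro1}
Let $G$ be a semisimple, simply connected group over $K$. Let $P\subset G(K)$ be a parahoric subgroup, and let $H$ be the reductive quotient of the special fiber of the corresponding $\sO$-group scheme. Then the maps $G(K)\leftarrow P\to H(k)$ induce an isomorphism
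\[
\pia(G)(K)=G(K)/R\ \simeq\ H(k)/R .
\]
\end{introthm}

For isotropic groups this follows quickly from Bruhat--Tits theory, because $R$-trivial elements are then products of unipotent elements; compare \cite{CGP}. The substance of the theorem is the anisotropic case, where $G(K)$ has no nontrivial unipotent element. A rational curve in $G$ then degenerates to a chain of curves over $k$ which lie in a group larger than $H$. We show that each link of this chain can be replaced by a curve in $H$ with the same endpoints.

The group $H$ need not be simply connected, but its fundamental group has a very simple presentation. Together with a recent density theorem of Sawant \cite{Sa}, this gives the following.

\begin{introthm}[Theorem \ref{approximation}]\label{intro2}
Let $F$ be the function field of a threefold over an algebraically closed field, and let $G$ be a semisimple, simply connected $F$-group. Then $G(F_v)/R$ is trivial for every divisorial valuation $v$ of $F$. Moreover, $G(F)$ is dense in $\prod_{v\in V}G(F_v)$ for every finite set $V$ of such valuations.
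\end{introthm}

For surfaces, weak approximation goes back to Colliot-Th\'el\`ene, Gille and Parimala \cite{CTGP}. Over henselian fields with residue field of dimension at most $2$, Hu and Tian \cite{HT} proved vanishing results for Whitehead groups of type $A$ and applied them to approximation. The first assertion of Theorem \ref{intro2} is false in dimension $4$, by Platonov's examples.

We now turn to commutativity. It is known for tori, and for adjoint and simply connected groups of classical type \cite{CTS,Me,CM98,CM01}. It is also known for semisimple groups whose simply connected cover is $R$-trivial \cite{BS17}. We prove it under a hypothesis which restricts neither the type nor the isogeny class.

\begin{introthm}[Theorem \ref{abelian}]\label{intro3}
Let $G$ be a reductive group over $k$ whose derived group splits over a quadratic extension of $k$. Then $\pia(G)$ is a sheaf of abelian groups, and $G(F)/R$ is abelian for every field extension $F/k$. If $G$ is absolutely almost simple of type $E_6$, $E_7$ or $E_8$, then $G(F)/R$ is killed by $2$.
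\end{introthm}

These groups need not be $R$-trivial (Example \ref{spin}). We do not settle the question for arbitrary reductive groups.

The paper is organized as follows. Section \ref{sec:R} collects facts about $R$-equivalence. In Section \ref{sec:parahoric} we describe parahoric subgroups through automorphisms of finite order. Theorems \ref{intro1} and \ref{intro2} are proved in Section \ref{sec:reduction}. Theorem \ref{intro3} is proved in Section \ref{sec:abelian}, which uses only Section \ref{sec:R}.

\section{Preliminaries on \texorpdfstring{$R$}{R}-equivalence and \texorpdfstring{$\A^1$}{A1}-connected components}\label{sec:R}

Reductive groups are connected. An $F$-torus is \emph{quasi-trivial} if it is a product of Weil restrictions of $\mathbb G_m$. Such a torus is rational and has trivial $H^1$.

\begin{definition}
Let $G$ be a connected linear algebraic group over a field $F$. We write $RG(F)$ for the set of values $g(1)$, where $g\colon\P^1\dashrightarrow G$ is a rational map defined at $0$ and $1$ with $g(0)=1$. It is a normal subgroup, and $G(F)/R:=G(F)/RG(F)$. We write $G(F)^+$ for the subgroup generated by the unipotent elements of $G(F)$.
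\end{definition}

The exponential map shows that $G(F)^+\subset RG(F)$. Morphisms of varieties preserve $R$-equivalence. The formation of $G(F)/R$ commutes with products and Weil restriction, and $G(F)/R$ is trivial if $G$ is a rational variety \cite{CTS}. Since $G$ is unirational, every $R$-equivalence class is Zariski dense.

We shall use the following results, in which $G$ is semisimple and simply connected over $F$.
\begin{itemize}
\item[(R1)] We have $\pia(G)(E)=G(E)/R$ for every field extension $E/F$ \cite{BS17}. The sheaf $\pia(G)$ is strongly $\A^1$-invariant \cite{BHS}, hence unramified \cite{Mo}. In particular, its sections over a smooth connected variety inject into its sections over the function field.
\item[(R2)] If $G$ is almost $F$-simple and isotropic, then $RG(F)=G(F)^+$ \cite[Th\'eor\`eme 7.2]{Gi09}.
\item[(R3)] If $G$ is absolutely almost simple and $V$ is a finite set of pairwise independent nontrivial valuations of $F$, then $RG(F)$ is dense in $\prod_{v\in V}RG(F_v)$ \cite[Theorem 3]{Sa}.
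\end{itemize}

\begin{lemma}\label{torsion}
Let $G$ be a semisimple $F$-group and let $N$ be the order of the automorphism group of its root system. Then $N$ kills $G(F)/R$, and it kills $H^1(F,T)$ for every maximal torus $T\subset G$.
\end{lemma}

\begin{proof}
The torus $T$ is split by an extension $E/F$ of degree dividing $N$. So its $N$th power map factors through the quasi-trivial torus $R_{E/F}(T_E)$, and $N$ kills both $H^1(F,T)$ and $T(F)/R$. By density, every class in $G(F)/R$ contains a semisimple element, and this element lies in a maximal $F$-torus.
\end{proof}

The next lemma is standard. The first assertion is in \cite[\S6]{BoT}. The second comes from the big cell and the birational invariance of $R$-equivalence on groups; see \cite[\S3]{GS}.

\begin{lemma}\label{parabolic}
Let $Q$ be a parabolic subgroup of a reductive $F$-group $H$, with reductive quotient $M$. Then $H(F)=H(F)^+Q(F)$, and the maps $H(F)/R\leftarrow Q(F)/R\to M(F)/R$ are isomorphisms.
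\end{lemma}

\section{Simply connected groups over henselian fields}\label{sec:parahoric}

Let $K$, $\sO$ and $k$ be as in the introduction. Fix a coefficient field $k\subset\sO$ and a uniformizer $t$. For $m\geq1$, put $K_m=K(u)$ and $\sO_m=\sO[u]$, where $u^m=t$. We write $K^{\nr}$ for the maximal unramified extension of $K$. Identities involving $\zeta\in\mu_m$ are understood after extending scalars to $k(\mu_m)$. Our references for buildings are \cite{BrT} and \cite{KP}.

Let $G_0$ be a semisimple, simply connected $k$-group and let $\theta\colon\mu_m\to\Aut(G_0)$ be a homomorphism. The fixed group $G_0^\theta$ is connected and reductive \cite[\S8]{St}. Twisting gives a $K$-form $G_\theta=(R_{K_m/K}G_0)^{\mu_m}$ of $G_0$. For a $K$-algebra $A$,
\[
G_\theta(A)=\{\,g(u)\in G_0(A\otimes_KK_m)\ :\ g(\zeta u)=\theta(\zeta)\,g(u)\text{ for all }\zeta\in\mu_m\}.
\]
This group contains $(G_0^\theta)_K$. Put $P_\theta=G_\theta(K)\cap G_0(\sO_m)$. Setting $u=0$ gives a homomorphism $P_\theta\to G_0^\theta(k)$, which is split by the inclusion of $G_0^\theta(k)$ in $P_\theta$. It is well known that every parahoric subgroup has this form; we recall the argument.

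\begin{proposition}\label{loop}
Let $G$, $P$ and $H$ be as in Theorem \ref{intro1}. There are $m$, $G_0$, $\theta$ and an isomorphism $G\simeq G_\theta$ which identifies $P$ with $P_\theta$, $H$ with $G_0^\theta$, and the reduction map $P\to H(k)$ with evaluation at $u=0$.
\end{proposition}

\begin{proof}
The subgroup $P$ corresponds to a Galois-stable facet $\sF$ in the building of $G$ over $K^{\nr}$. Its barycenter $x$ is fixed by the Galois group and has rational coordinates in an apartment. So for sufficiently divisible $m$, the group $G$ splits over $K_m^{\nr}$ and $x$ becomes hyperspecial there. The group scheme attached to $x$ descends to a semisimple group scheme $\sG$ over $\sO_m$ with a semilinear action of $\mu_m$.

The group scheme $(R_{\sO_m/\sO}\sG)^{\mu_m}$ is a smooth affine model of $G$, and its points over the strict henselization form the stabilizer of $x$. As $G$ is simply connected, it is the parahoric group scheme of $\sF$.

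Let $G_0$ be the special fiber of $\sG$, with the induced action of $\mu_m$. Since $\mu_m$ is linearly reductive, the identity of $G_0$ lifts to an equivariant isomorphism $\sG\simeq G_0\times\sO_m$ modulo $t$. This is a $k$-point of the smooth $\sO$-scheme $(R_{\sO_m/\sO}\Isom(\sG,G_0\times\sO_m))^{\mu_m}$, so it lifts to $\sO$. Finally, evaluation at $u=0$ maps the special fiber of the parahoric group scheme onto the reductive group $G_0^\theta$, with unipotent kernel.
\end{proof}

From now on we view $H_K$ as a subgroup of $G$ by means of Proposition \ref{loop}.

\begin{lemma}\label{amalgam}
Let $G$, $P$ and $H$ be as in Theorem \ref{intro1}.
\begin{itemize}
\item[(1)] We have $G(K)=G(K)^+P$.
\item[(2)] The kernel of $P\to H(k)$ is contained in $RG(K)$.
\item[(3)] The map $P\to H(k)/R$ extends to a homomorphism $\varphi\colon G(K)\to H(k)/R$ which is trivial on $G(K)^+$.
\end{itemize}
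\end{lemma}

\begin{proof}
Fix a minimal parahoric subgroup $P_0\subset P$. Let $P_i$ run through the parahoric subgroups containing $P_0$, and let $H_i$ be their reductive quotients. The group $G(K)$ acts on its building, which is contractible, with a closed chamber as strict fundamental domain. The $P_i$ are the stabilizers of the faces of this chamber. Hence $G(K)$ is the colimit of the $P_i$. If $P_i\subset P_j$, then $P_i$ is the inverse image of $Q(k)$ under $P_j\to H_j(k)$, where $Q$ is a parabolic subgroup of $H_j$ with reductive quotient $H_i$.

By Proposition \ref{loop}, unipotent elements of $H_j(k)$ lift to unipotent elements of $P_j$. Lemma \ref{parabolic} then gives $P_j\subset G(K)^+P_0$ for all $j$, which proves (1).

Lemma \ref{parabolic} also shows that for $P_i\subset P_j$, the maps from $P_i$ to $H_i(k)/R$ and to $H_j(k)/R$ are surjective and have the same kernel. This identifies all the groups $H_i(k)/R$ compatibly, and the colimit property yields $\varphi$. A unipotent element of $G(K)$ generates a bounded subgroup, so it fixes a point of the building and is conjugate to an element of some $P_i$. The image of the latter in $H_i(k)$ is unipotent, hence $R$-trivial. This proves (3).

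Let $N$ be as in Lemma \ref{torsion}. The $N$th power map of $G_0$ is \'etale at the identity. By Hensel's lemma, each element $g$ of $\ker(G_0(\sO_m)\to G_0(k))$ has a unique $N$th root in this kernel. If $g$ lies in $P$, then so does this root, by uniqueness. Now (2) follows from Lemma \ref{torsion}.
\end{proof}

\section{Reduction to the residue field and consequences}\label{sec:reduction}

\subsection{Equivariant rational curves}

The following proposition is the main step. In its proof we deform a rational curve by contracting its poles. Gluing torsors on $\P^1$ by products of unipotent elements is a device from work on the Grothendieck--Serre conjecture \cite{FP}, and Sawant \cite{Sa} uses it to lift $R$-trivial elements. Here we carry it out equivariantly.

\begin{proposition}\label{equivariant}
Let $G_0$ be a semisimple, simply connected $k$-group with an action $\theta$ of $\mu_m$, and put $H=G_0^\theta$. Let $h\in G_0(k(w))$ be regular at $0$ and $\infty$, and assume that $h(\zeta w)=\theta(\zeta)h(w)$ for all $\zeta\in\mu_m$. Then $h(0)$ and $h(\infty)$ are $R$-equivalent in $H(k)$.
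\end{proposition}

\begin{proof}
We call an element \emph{equivariant} if it satisfies the identity imposed on $h$. Clearly $h(0)$ and $h(\infty)$ lie in $H(k)$. Choose a nonempty $\mu_m$-stable finite set $Z$ of closed points of $\P^1\setminus\{0,\infty\}$ containing the poles of $h$. Let $A$ be the completion of $k[w]$ along $Z$ and let $A'$ be its total ring of fractions.

Twisting $G_0$ by the $\mu_m$-torsor $w\mapsto\tau=w^m$ gives a semisimple, simply connected group scheme $\sG$ over $k[\tau^{\pm1}]$. Let $c$ run through the image of $Z$, with completed local ring $\sO_c$ and fraction field $F_c$. The equivariant elements of $G_0(A')$ and $G_0(A)$ form the groups $\prod_c\sG(F_c)$ and $\prod_c\sG(\sO_c)$. Each $\sG(\sO_c)$ is a hyperspecial parahoric subgroup. So by Lemma \ref{amalgam}(1),
\[
h=\exp(n_1)\cdots\exp(n_r)\,h',
\]
where $h'\in G_0(A)$ and the $n_i\in\Lie(G_0)\otimes_kA'$ are nilpotent and equivariant. Put
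\[
\gamma(x)=\exp(xn_1)\cdots\exp(xn_r)\in G_0(A'[x]).
\]
Use $\gamma$ to glue the trivial $G_0$-torsors on $(\P^1\setminus Z)\times\A^1$ and on $\Spec A[x]$, by formal gluing \cite{MB}. We obtain a torsor $E$ on $\P^1\times\A^1$. For a $k[x]$-algebra $B$, its sections over $\P^1_B$ are the elements
\begin{equation}\label{sections}
f\in G_0\big((\P^1\setminus Z)_B\big)\quad\text{such that}\quad\gamma^{-1}f\in G_0(A\otimes_kB).
\end{equation}
Since $G_0$ is affine, two sections differ by right multiplication by an element of $G_0(B)$. At $x=0$ we have the section $1$, and at $x=1$ we have the section $h$.

Let $B$ be the semilocal ring of $\A^1$ at $\{0,1\}$, and embed $G_0$ in $GL_n$. The vector bundle on $\P^1_B$ associated with $E$ is trivial on the closed fibers, hence trivial, by cohomology and base change. So $E$ is given by a morphism $\P^1_B\to GL_n/G_0$. The target is affine, so $E|_{\P^1_B}$ is pulled back from $B$. It is trivial along $w=0$, and therefore trivial.

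Thus there is a unique $f$ as in \eqref{sections} with $f(0)=1$. Since $\gamma$ is equivariant, $\theta(\zeta)^{-1}f(\zeta w)$ has the same properties. Hence $f$ is equivariant, and $f(\infty)\in H(B)$. By uniqueness again, $f$ specializes to $1$ at $x=0$ and to $h\cdot h(0)^{-1}$ at $x=1$. So $f(\infty)$ is a rational curve in $H$ joining $1$ to $h(\infty)h(0)^{-1}$.
\end{proof}

\subsection{Reduction of \texorpdfstring{$R$}{R}-equivalence classes}

For $r\in\R$, let $v_r$ be the valuation of $K_m(s)$ given by
\[
v_r\Big(\sum_j a_js^j\Big)=\min_j\,\big(v(a_j)+rj\big),
\]
where $v$ is the valuation of $K_m$ with $v(u)=1$. It is invariant under $u\mapsto\zeta u$. If $r$ is irrational, its residue field is $k$. If $r=a/b$ in lowest terms with $b>0$, its residue field is $k(z)$, where $z$ is the class of $s^b/u^a$.

\begin{lemma}\label{integral}
Assume that $G_\theta$ is anisotropic over $K$, and let $g\in G_\theta(K(s))\subset G_0(K_m(s))$. Then $g$ is integral for $v_r$ for every $r\in\R$. If $r$ is irrational, its reduction $g_r$ lies in $G_0^\theta(k)$.
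\end{lemma}

\begin{proof}
Let $X$ be the wonderful compactification of the adjoint group of $G_0$ \cite{DP}. It is a projective $k$-variety on which $G_0\times G_0$ and $\Aut(G_0)$ act. For a point of its boundary, the first projection of the stabilizer in $G_0\times G_0$ is a proper parabolic subgroup of $G_0$. A $\theta$-fixed $k$-point of the boundary would thus give a $\theta$-stable proper parabolic $k$-subgroup, and hence a proper parabolic $K$-subgroup of $G_\theta$. So there is no such point.

Let $r$ be irrational. By properness, $g$ has a reduction in $X(k)$ with respect to $v_r$. The automorphism $u\mapsto\zeta u$ acts trivially on the residue field, so this reduction is fixed by $\theta$. It therefore lies in the adjoint group. As $G_0$ is finite over its adjoint group, $g$ is integral, and $g_r$ is fixed by $\theta$ for the same reason.

For each nonzero $f\in K_m(s)$, the function $r\mapsto v_r(f)$ is continuous. Applying this to the coordinates of $g$ gives integrality for rational $r$.
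\end{proof}

\begin{theorem}\label{reduction}
Let $G$ be a semisimple, simply connected group over $K$, and let $P$ be a parahoric subgroup with reductive quotient $H$. Then $\varphi$ induces an isomorphism $G(K)/R\simeq H(k)/R$. Its inverse is induced by the inclusion $H_K\subset G$.
\end{theorem}

\begin{proof}
By Lemma \ref{amalgam}(1) and (2), the map $H(k)/R\to G(K)/R$ is surjective. The restriction of $\varphi$ to $H(k)$ is the canonical projection. So it suffices to show that $\varphi$ is trivial on $RG(K)$. Everything decomposes along the almost $K$-simple factors of $G$, so we may assume that $G$ is almost $K$-simple. If $G$ is isotropic, we conclude by (R2) and Lemma \ref{amalgam}(3).

Now let $G=G_\theta$ be anisotropic, and let $g\in G(K(s))$ be regular at $0$ and $\infty$. We must show that $\varphi(g(0))=\varphi(g(\infty))$. Embed $G_0$ in an affine space over $k$ and write each nonzero coordinate $f$ of $g$ as a quotient of two polynomials in $s$. We follow the points $g_r\in H(k)$ of Lemma \ref{integral} as $r$ runs through the irrational numbers.

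First, $v_r(f-f(0))\to\infty$ as $r\to\infty$. So $g(0)$ lies in $P$, and $g_r$ is its reduction for $r\gg0$. Likewise, $g_r$ is the reduction of $g(\infty)$ for $r\ll0$.

Next, at an irrational $r$ each of our polynomials has a unique monomial of least valuation, and this monomial stays the same nearby. The residue of $f$ is zero unless the two monomials have equal degree, and then it does not depend on $r$. So $g_r$ is constant near each irrational number.

Finally, let $r=a/b$ be rational and let $\bar g\in G_0(k(z))$ be the reduction of $g$ for $v_r$. Let $\epsilon>0$ be small and irrational. Among the monomials of a polynomial which minimize $v_r$, the one of lowest degree minimizes $v_{r+\epsilon}$. So if $v_r(f)=0$, then
\[
0\le v_{r+\epsilon}(f)=\epsilon b\cdot\operatorname{ord}_{z=0}(\bar f),
\]
and the residue of $f$ for $v_{r+\epsilon}$ is $\bar f(0)$. If $v_r(f)>0$, both residues vanish. Hence $\bar g$ is regular at $0$ and $\bar g(0)=g_{r+\epsilon}$. In the same way, $\bar g$ is regular at $\infty$ and $\bar g(\infty)=g_{r-\epsilon}$.

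The automorphism $u\mapsto\zeta u$ sends $z$ to $\zeta^{-a}z$, so $\bar g(\zeta^{-a}z)=\theta(\zeta)\bar g(z)$. Choose $n>0$ with $n\equiv-a\pmod m$. Then $h(w)=\bar g(w^n)$ satisfies the hypotheses of Proposition \ref{equivariant}. Therefore $g_{r+\epsilon}$ and $g_{r-\epsilon}$ are $R$-equivalent in $H(k)$.

We have shown that the class of $g_r$ in $H(k)/R$ extends to a locally constant function on $\R$. This function is constant, so $\varphi(g(0))=\varphi(g(\infty))$.
\end{proof}

Theorem \ref{intro1} follows from Theorem \ref{reduction} and (R1).

\begin{example}\label{spin}
Let $q_1,q_2$ be nondegenerate quadratic forms over $k$ of dimension at least $3$. For $G=\Spin(q_1\perp tq_2)$ we may take $m=2$ and $H=(\Spin(q_1)\times\Spin(q_2))/\mu_2$. If $q_1=-q_2=q$, the map $(a,b)\mapsto(ab^{-1},\bar b)$ identifies the variety $H$ with $\Spin(q)\times\SO(q)$. Since $\SO(q)$ is rational,
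\[
\Spin(q\perp-tq)(K)/R\simeq\Spin(q)(k)/R .
\]
The group on the left splits over $K(\sqrt t)$. The group on the right can be nontrivial \cite{CM01}.
\end{example}

\subsection{Weak approximation in dimension three}

We write $\pi_1(H)$ for the algebraic fundamental group of $H$, the quotient of the cocharacter lattice by the coroot lattice. It is a module over the absolute Galois group of $k$.

\begin{lemma}\label{fundamental}
Let $H$ be as in Theorem \ref{reduction}. There is an exact sequence $0\to M_1\to M_0\to\pi_1(H)\to0$ in which $M_0$ and $M_1$ are permutation lattices.
\end{lemma}

\begin{proof}
Work over $K^{\nr}$. Choose a chamber whose closure contains the facet $\sF$, in the apartment of a maximal split torus $S$. Let $\Delta$ be the set of simple affine roots, and let $J\subset\Delta$ consist of those vanishing on $\sF$. For $a\in\Delta$, let $a^\vee\in X_*(S)$ be the coroot of its gradient. Then $X_*(S)$ is the cocharacter lattice of $H_{\bar k}$, and the $a^\vee$ with $a\in J$ are the simple coroots.

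The span of all the $a^\vee$ is stable under the Weyl group, so it contains every relative coroot. As $G$ is simply connected, this span is $X_*(S)$. Let $C$ be the set of connected components of the affine Dynkin diagram. Each component carries a unique primitive relation among its coroots with positive coefficients, and these relations form a basis of the kernel of $\Z^\Delta\to X_*(S)$. Since $J$ contains no whole component, we get an exact sequence
\[
0\to\Z^C\to\Z^{\Delta\setminus J}\to\pi_1(H)\to0 .
\]
The parahoric subgroup of $\sF$ in $G(K^{\nr})$ acts transitively on our choices and preserves types. So the sequence is canonical, and the Galois group acts on it by permuting $C$ and $\Delta\setminus J$.
\end{proof}

\begin{definition}
A field $k$ is \emph{good} if it has cohomological dimension at most $2$ and, over each of its finite extensions, index equals exponent for central simple algebras and every group of type $E_8$ is split.
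\end{definition}

Function fields of surfaces over an algebraically closed field are good \cite{dJ,dJHS}. So are $p$-adic fields and totally imaginary number fields.

Over a good field, $R$-equivalence on a reductive group $H$ is known by \cite{CTGP}, \cite{BK} and \cite[\S8]{CT}. Namely, let $0\to M_1\to M_0\to\pi_1(H)\to0$ be exact, with $M_0$ a permutation lattice and $M_1$ coflasque. Then
\begin{equation}\label{flasque}
H(k)/R\simeq H^1(k,S),
\end{equation}
where $S$ is the torus with cocharacter lattice $M_1$. Factors of type $E_8$ cause no difficulty here, since they are direct factors of $H$ and are rational by our definition.

\begin{theorem}\label{approximation}
\begin{itemize}
\item[(1)] If the residue field of $K$ is good, then $G(K)/R$ is trivial for every semisimple, simply connected $K$-group $G$.
\item[(2)] Let $V$ be a finite set of inequivalent discrete valuations of a field $F$, all with good residue fields. For every semisimple, simply connected $F$-group $G$, the group $G(F)$ is dense in $\prod_{v\in V}G(F_v)$.
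\end{itemize}
\end{theorem}

\begin{proof}
By Lemma \ref{fundamental}, we may take $S$ quasi-trivial in \eqref{flasque}. So $H(k)/R$ is trivial, and (1) follows from Theorem \ref{reduction}.

In (2), $G$ is a product of Weil restrictions of absolutely almost simple groups. Finite extensions of good fields are good, so we may assume that $G$ is absolutely almost simple. By (1) we have $G(F_v)=RG(F_v)$ for all $v\in V$, and (R3) applies.
\end{proof}

The residue field of a divisorial valuation on a threefold is the function field of a surface. So Theorem \ref{intro2} is a special case of Theorem \ref{approximation}.

\section{Commutativity for groups split by a quadratic extension}\label{sec:abelian}

\subsection{Absence of odd torsion}

In this subsection, $G$ is a semisimple group over a field $F$, either simply connected or adjoint. We assume that $G$ is quasi-split over a quadratic \'etale $F$-algebra $F'$. These hypotheses are stable under extension of $F$. Write the integer of Lemma \ref{torsion} as $N=2^\nu N'$ with $N'$ odd. Let $Z$ be the $2$-primary part of the center of $G$, and fix a positive integer $e$ with
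\[
e\equiv0\pmod{2|Z|},\qquad e\equiv-1\pmod{N'}.
\]

The pinnings of $G$ form a torsor under $G_{\ad}$ which has an $F'$-point. The obstruction to lifting it to $G/Z$ has odd order and is killed by $F'$, so it vanishes. Fix a lift $D$. The twist $G_0$ of $G$ by $D$ is quasi-split, so the adjoint quotient $\chi\colon\g_0\to\mathfrak c$ of its Lie algebra has a Kostant section $\kappa$. We use the torsor which compares a regular element with this section, as in the theory of the Hitchin fibration \cite[\S2]{Ng}.

Let $Q$ be a $G$-torsor over $F$, with automorphism group $G_Q$ and Lie algebra $\g_Q$. The adjoint quotient of $\g_Q$ is again $\mathfrak c$. For a regular element $a\in\g_Q$, the centralizer $I_a\subset G_Q$ is commutative and contains $Z$. Regular elements with the same image in $\mathfrak c$ are geometrically conjugate \cite{Ko}, so
\[
\Xi_a=\{f\in\Isom(D,Q/Z)\ :\ f(\kappa\chi(a))=a\}
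\]
is a torsor under $I_a/Z$. The $e$th power map induces a homomorphism $I_a/Z\to I_a$. Let $e\Xi_a$ be the induced $I_a$-torsor, and define a $G$-torsor
\[
Q(a)=e\Xi_a\wedge^{I_a}Q .
\]

\begin{lemma}\label{independent}
The isomorphism class of $Q(a)$ does not depend on the regular element $a\in\g_Q(F)$.
\end{lemma}

\begin{proof}
Let $U\subset\g_Q$ be the open set of regular elements. The $I_a$ form a smooth commutative group scheme $I$ over $U$, and the $\Xi_a$ form a torsor under $I/Z$ \cite[\S\S2.1--2.2]{Ng}. So the $Q(a)$ are the fibers of a $G$-torsor on $U$. The complement of $U$ has codimension at least $2$. Hence any two $F$-points of $U$ can be joined to a third by affine lines contained in $U$. Every $G$-torsor on $\A^1_F$ is constant \cite{RR}, and the lemma follows.
\end{proof}

\begin{proposition}\label{trivial}
Let $T\subset G$ be a maximal torus, and let $Q$ be the $G$-torsor induced by a class $\eta\in H^1(F,T)$ killed by $N'$. If $G_Q$ is quasi-split over $F'$, then $Q$ is trivial.
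\end{proposition}

\begin{proof}
Write $\Psi(Q)$ for the isomorphism class in Lemma \ref{independent}. We first show that $\Psi(Q)=Q$ for every torsor $Q$ such that $G_Q$ is quasi-split over $F'$. The Weil restriction from $F'$ to $F$ of the variety of Borel subgroups of $G_Q$ is rational. So some Borel subgroup over $F'$ is opposite to its conjugate, and their intersection descends to a maximal torus $S\subset G_Q$. As $G$ is simply connected or adjoint, $S_{F'}$ is quasi-trivial. Thus $2$ kills $H^1(F,S)$. For regular $a\in\Lie(S)$ we have $I_a=S$, and $e\Xi_a$ is an even multiple of the $S$-torsor $|Z|\,\Xi_a$. So $e\Xi_a$ is trivial and $Q(a)\simeq Q$.

This applies both to the torsor $Q$ of the statement and to the trivial torsor $Q_0$. Now take a regular element $a\in\Lie(T)$, which lies in both $\g_{Q_0}$ and $\g_Q$. If $\Xi_a$ is the torsor attached to $(Q_0,a)$, then the one attached to $(Q,a)$ is the sum of $\Xi_a$ and the image of $\eta$. Hence $Q(a)$ is induced by the $T$-torsor $e\Xi_a+(e+1)\eta=e\Xi_a$, which also induces $Q_0(a)$. Therefore $Q=\Psi(Q)=\Psi(Q_0)=Q_0$.
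\end{proof}

To pass from torsors to $R$-equivalence, we realize an element of $T(F)$ as the gluing datum of a torsor on a nodal rational curve.

\begin{theorem}\label{odd}
The group $G(F)/R$ is killed by $2^\nu$.
\end{theorem}

\begin{proof}
By density, it suffices to consider an element $x\in T(F)$, where $T$ is a maximal torus. Embed $T$ in a quasi-trivial torus $T_1$ and put $Y_0=T_1/T$. Let $Q$ be the $G$-torsor on $Y_0$ induced from $T_1\to Y_0$ by the homomorphism $T\to G$, $y\mapsto y^{2^\nu}$. A point $p$ of $T_1$ gives a point $[p]$ of $Q$, and $[x]=[1]\,x^{2^\nu}$.

Let $Y\to Y_0$ be the Weil restriction along $(Y_0)_{F'}\to Y_0$ of the scheme of Borel subgroups of $G_Q$. Then $Y$ is a smooth connected variety. By Lemma \ref{torsion} and Proposition \ref{trivial}, applied over $F(Y)$, the torsor $Q_Y$ is generically trivial. By the theorem of Colliot-Th\'el\`ene and Ojanguren \cite{CTO}, it is then locally trivial for the Zariski topology.

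Let $W$ be the Weil restriction from $F'$ to $F$ of the variety of Borel subgroups of $G$. The fiber of $Y$ over $1\in Y_0(F)$ is isomorphic to $W$, so it has an $F$-point $b$. Let $\sigma$ be a section of $Q_Y$ on an open neighborhood of $b$.

Let $B$ be the semilocal ring of $\A^1_F$ at $\{0,1\}$. As $T_1$ is open in an affine space, there is $p\in T_1(B)$ with $p(0)=1$ and $p(1)=x$. Its image $y_0\in Y_0(B)$ takes the value $1$ at both closed points. The section $[p]$ trivializes $y_0^*Q$ and so identifies $y_0^*Y$ with $W_B$. At the two closed points, $b$ corresponds to two points of $W(F)$. These lie in a common big cell, which is an affine space. Hence $y_0$ lifts to a point $y\in Y(B)$ with $y(0)=y(1)=b$.

The section $\sigma$ is defined along $y$, so we may write $\sigma(y)=[p]\,g$ with $g\in G(B)$. Evaluating at $0$ and $1$ gives
\[
[1]\,g(0)=\sigma(b)=[1]\,x^{2^\nu}g(1).
\]
Thus $x^{2^\nu}=g(0)g(1)^{-1}$ lies in $RG(F)$.
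\end{proof}

\subsection{Commutators}

Let $G$ be semisimple and simply connected. If $d$ kills the center of $G$, the $d$th power map induces a morphism $G_{\ad}\to G$, which we write as $x\mapsto x^{[d]}$. Similarly, the commutator map induces a morphism $c\colon G_{\ad}\times G_{\ad}\to G$.

\begin{lemma}\label{exponent}
Let $G$ be simply connected and absolutely almost simple over $F$, of type $D_n$ with $n$ even, $E_6$, $E_7$, $E_8$, $F_4$ or $G_2$. There is an integer $d\equiv2\pmod4$, killing the center, such that $x^{[d]}\in RG(F)$ for all $x\in G_{\ad}(F)$.
\end{lemma}

\begin{proof}
By density, it suffices to factor $[d]\colon T_{\ad}\to T$ through a rational torus, for each maximal torus $T$. Let $\Sigma$ be the set of long roots and put $\Lambda=\Z[\Sigma]/\langle[\alpha]+[-\alpha]\rangle$. The Galois group permutes a basis of $\Lambda$ up to signs. So the torus with cocharacter lattice $\Lambda$ is a product of Weil restrictions of one-dimensional tori, and it is rational. Consider the Galois-equivariant maps
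\[
X_*(T_{\ad})\to\Lambda\to X_*(T),\qquad
\lambda\mapsto\sum_{\alpha\in\Sigma/\pm1}\langle\alpha,\lambda\rangle[\alpha],\qquad[\alpha]\mapsto\alpha^\vee .
\]
Their composite commutes with the Weyl group, so it is a scalar. Taking traces shows that this scalar is $|\Sigma|/\operatorname{rank}G$. It equals $2(n-1)$, $18$, $30$, $6$ and $3$ in types $D_n$, $E_7$, $E_8$, $F_4$ and $G_2$. We take this number for $d$, doubling it for $G_2$.

In type $E_6$, let $\Sigma$ be the set of $54$ minuscule weights instead, and let $\alpha^\vee$ be the corresponding coweights. The same formulas give maps $X_*(T)\to\Lambda\to X_*(T_{\ad})$. Since $\langle\alpha,\alpha^\vee\rangle=4/3$, their composite is the scalar $27\cdot\frac43/6=6$. Composing on both sides with $3\colon X_*(T_{\ad})\to X_*(T)$ gives $d=54$.
\end{proof}

\begin{proposition}\label{commutator}
Let $G$ be simply connected and absolutely almost simple over $F$, and quasi-split over a quadratic \'etale algebra $F'$. If $G$ has type $D_n$ with $n\geq5$ odd, assume that it is split over $F'$. Then $c(x,y)\in RG(F)$ for all $x,y\in G_{\ad}(F)$. For the types in Lemma \ref{exponent}, both $G(F)/R$ and $G_{\ad}(F)/R$ are killed by $2$.
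\end{proposition}

\begin{proof}
We begin with the types in Lemma \ref{exponent}. The two groups are killed by $d$, and by $2^\nu$ according to Theorem \ref{odd}. So they are killed by $2$, and in particular they are abelian.

If the type is not $E_6$, then $2$ kills the center. The odd power $(x^{[2]})^{d/2}=x^{[d]}$ is $R$-trivial, hence so is $x^{[2]}$. We conclude by the identity
\[
c(x,y)=x^{[2]}\,(x^{-1}y)^{[2]}\,(y^{-1})^{[2]} .
\]
In type $E_6$, the elements $x$ and $y$ are $R$-equivalent to $x^3$ and $y^3$. So $c(x,y)$ is $R$-equivalent to the commutator of the elements $x^{[3]}$ and $y^{[3]}$ of $G(F)$, which is $R$-trivial.

For the remaining types, it suffices to show that one of $G(F)/R$ and $G_{\ad}(F)/R$ is trivial. The Cayley transform shows that $G_{\ad}$ is rational in type $B$ and that $G$ is rational in type $C$. In type $A$, the underlying central simple algebra has index at most $2$, and $G(F)/R$ is trivial \cite{CM98}.

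Let $G=\Spin(A,\sigma)$ have type $D_n$ with $n$ odd. We may assume that $F'=F(\sqrt\delta)$ is a field. The discriminant of $\sigma$ is $\delta$ or $1$.

Suppose that it is $\delta$. By \cite[Theorem 1]{Me}, $G_{\ad}(F)/R$ is the group of multipliers of proper similitudes, modulo squares and norms from finite extensions over which $\sigma$ is hyperbolic. Every such multiplier is a norm from $F'$ \cite[(13.38)]{KMRT}, and $\sigma$ is hyperbolic over $F'$. So $G_{\ad}(F)/R$ is trivial.

Suppose that it is $1$. Then $[A]$ is twice the class of a component of the Clifford algebra \cite[(9.12)]{KMRT}, and this component is split by $F'$. So $A$ is split and $G=\Spin(q)$, with $q$ hyperbolic over $F'$. If $q$ were anisotropic, it would be the product of $\langle1,-\delta\rangle$ with a form of odd dimension $n$, and it would have discriminant $\delta$. So $q$ is isotropic, and it is classical that $\Spin(q)(F)$ is then generated by unipotent elements; see \cite{Gi09}.
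\end{proof}

\begin{theorem}\label{abelian}
Let $G$ be a reductive group over $k$. Assume one of the following:
\begin{itemize}
\item[(1)] the derived group of $G$ splits over a quadratic extension of $k$;
\item[(2)] $G$ is quasi-split over a quadratic extension of $k$ and has no factor of type $D_n$ with $n\geq5$ odd.
\end{itemize}
Then $\pia(G)$ is a sheaf of abelian groups, and $G(F)/R$ is abelian for every field extension $F/k$.
\end{theorem}

\begin{proof}
Let $G_{\rm sc}$ be the simply connected cover of the derived group. The commutator map of $G$ factors as
\[
G\times G\to G_{\ad}\times G_{\ad}\xrightarrow{\ c\ }G_{\rm sc}\to G .
\]
Over any extension $F/k$, the group $G_{\rm sc}$ is a product of Weil restrictions of groups to which Proposition \ref{commutator} applies. So $c$ maps $F$-points into $RG_{\rm sc}(F)$, and $G(F)/R$ is abelian.

Apply this to the generic point of $G_{\ad}\times G_{\ad}$. By (R1), the section of $\pia(G_{\rm sc})$ defined by $c$ is trivial. Hence the commutator map of $G$ is trivial in $\pia(G)$. Since $G\to\pia(G)$ is an epimorphism of sheaves of groups, $\pia(G)$ is abelian.
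\end{proof}

Theorem \ref{abelian} and the last assertion of Proposition \ref{commutator} give Theorem \ref{intro3}.

\begin{remark}
The proof of Proposition \ref{trivial} uses the fact that two Borel subgroups in general position share a maximal torus. This fails for three or more Borel subgroups, so the argument does not extend to splitting fields of higher degree. We do not know whether $\pia(G)$ is abelian for every reductive group $G$.
\end{remark}

\end{document}
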